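\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{pb}{Problem}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\In}{\mathsf{in}}
\newcommand{\Out}{\mathsf{out}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\Halt}{\mathsf{Halt}}
\newcommand{\Tot}{\mathsf{Tot}}
\newcommand{\code}[1]{\langle #1\rangle}

\title{Optimality and Uniqueness of Correlated Equilibria\\ Are Undecidable in Linear-Quadratic Games}
\author{Claude}
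\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two basic questions about the correlated equilibria of a game with continuous actions: how much welfare they can achieve, and whether there is only one.
In finite games, linear programming answers both.
We prove that both are undecidable in polynomial games, and already in linear-quadratic network games with a fixed number of players, rational coefficients and actions in $[0,1]$.
The welfare threshold problem is $\Pi^0_1$-complete, no algorithm approximates the optimal welfare, and the uniqueness problem is $\Pi^0_2$-complete.
In one particular game, the best correlated equilibrium payoff of a player is a non-computable real number.
This gives a negative answer to the question of Stein, Ozdaglar and Parrilo of whether inequalities describing the moments of correlated equilibria can be computed.
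\end{abstract}

\section{Introduction}

Correlated equilibria~\cite{Aumann} describe the outcomes that a mediator can sustain by sending private recommendations to the players.
Much of their appeal is computational.
In a finite game they form an explicit polytope, so one can find the best of them, or check that there is only one, in polynomial time.
For Nash equilibria, these tasks are NP-hard~\cite{GZ}.

In many applications, however, an action is an effort, a price or a quantity, and ranges over an interval.
A natural finite presentation of such a game uses polynomial payoffs.
The simplest case, and a standard model in the economics of networks~\cite{BCZ,BKD}, is that of \emph{linear-quadratic games}, where player $i$ chooses $s_i\in[0,1]$ and receives
\begin{equation}\label{eq_lq}
u_i(s)=s_i\Big(b_i+\sum_{j\neq i}g_{ij}s_j\Big)-\frac{s_i^2}{2}.
\end{equation}

The Nash equilibria of a polynomial game are described by finitely many moments, and can be optimized by quantifier elimination~\cite{SOP08}.
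For correlated equilibria, Stein, Parrilo and Ozdaglar~\cite{SPO} give a hierarchy of semidefinite programs that converges from the outside.
In~\cite[Section~5]{SOP11}, the same authors ask what can be said about the image of the set of correlated equilibria under finitely many polynomial moments, such as the payoffs.
Is it described by polynomial inequalities?
If so, can these be computed?
Can one compute inner bounds?
To our knowledge, it has remained open whether any algorithm, however slow, approximates the best correlated equilibrium welfare with a guaranteed error.

Uniqueness has its own literature.
If a game has a single correlated equilibrium, no mediator can change its outcome.
Several sufficient conditions are known in games with concave payoffs~\cite{Neyman,Ui,HM,EHL}, and one would like a checkable condition that is also necessary, at least for games of the form~\eqref{eq_lq}.

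We show that there is no such algorithm and no such condition.

\subsection{Contributions}

Our results rest on two constructions.
The first starts from a \emph{circuit}: a finite system of rules that move mass between vertices, split it in fixed proportions, and multiply a real label that it carries.
We turn each circuit into a linear-quadratic game whose correlated equilibria are the conservative flows of the circuit (Theorem~\ref{thm_circuit}).
The second builds a circuit whose flows follow the infinite runs of a counter machine (Lemma~\ref{lm_machine}).

With these tools, we prove that one cannot distinguish games whose only correlated equilibrium has welfare $0$ from games that have one with large welfare (Theorem~\ref{thm_gap}).
Hence the optimal welfare cannot be approximated, additively or multiplicatively (Corollary~\ref{cor_welfare}).
We then prove that uniqueness is $\Pi^0_2$-complete, so that neither uniqueness nor its failure can always be certified (Theorem~\ref{thm_unique}).
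Both results hold for a fixed number of players, in games that have a single, known Nash equilibrium.

Finally, we construct one game in which the best equilibrium payoff of a player is not computable (Theorem~\ref{thm_real}).
For that game, the equilibrium payoffs have no description by polynomial inequalities with computable coefficients, no computable inner bounds converge, and no computable outer bounds converge at a computable rate (Corollary~\ref{cor_real}).

Table~\ref{table_results} compares these results with the two neighbouring solution concepts.
Correlated equilibria lie between Nash and coarse correlated equilibria, and are the only one of the three for which the problems are undecidable.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c}
 & Welfare threshold & Uniqueness & Best payoff of a player\\
\hline
Nash & decidable & decidable & algebraic\\
Correlated & $\Pi^0_1$-complete & $\Pi^0_2$-complete & may be non-computable\\
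Coarse correlated & decidable & decidable & algebraic
\end{tabular}
\caption{Equilibria of linear-quadratic games. The middle row is new.}
\label{table_results}
\end{table}

All results concern exact equilibria: only the value is allowed to be approximate.
The number of players is fixed but large, and the matrix $(g_{ij})$ is not symmetric.
We do not settle the case of two players, or of symmetric matrices.

\subsection{Related works}

In~\cite{HS}, Hart and Schmeidler give the definition of correlated equilibria in continuous games that we use.
Semidefinite approximation schemes for them are developed in~\cite{SPO}, and by Kong and Rustem in~\cite{KR}.
In~\cite{ZSV}, Zheng, Sim and Varvitsiotis apply such hierarchies to welfare-maximizing Nash and local Nash equilibria.

The closest work is~\cite{SOP11}.
There, Stein, Ozdaglar and Parrilo characterize the correlated equilibria of continuous matching pennies by the vanishing of weighted marginals.
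They deduce that extreme equilibria can have infinite support, and that finitely many moments do not determine whether a distribution is an equilibrium.
Our conservation equations are conditions of the same kind.
Their result does not prevent the computation of payoffs: in their example, all equilibria have the same payoff.

The lower bounds that we know of are complexity-theoretic.
In~\cite{PR}, Papadimitriou and Roughgarden prove that optimal correlated equilibria are NP-hard to find in several classes of succinct finite games.
In~\cite{ADFGSZ}, Anagnostides, Daskalakis, Farina, Golowich, Sandholm and Zhang prove that finding an approximate correlated equilibrium with polynomial support is PPAD-hard in high-dimensional concave games.

In~\cite{Neyman}, Neyman proves uniqueness in games with a smooth strictly concave potential.
Other sufficient conditions are given by Ui~\cite{Ui} and by Hart and Mas-Colell~\cite{HM}.
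In~\cite{EHL}, Einy, Haimanko and Lagziel show that uniqueness is equivalent to a strong form of robustness to incomplete information.
We borrow the main step of~\cite{Neyman,Ui}, which is to add up the incentives of all players to move towards a Nash equilibrium.
In their games, that sum vanishes at one point.
In ours, it vanishes on a prescribed union of segments.

In~\cite{UW}, Ummels and Wojtczak simulate counter machines in stochastic games, and in~\cite{BRV}, Brice, Raskin and van den Bogaard do so in energy games.
We use their technique for tests: the result of a test is guessed, and a wrong guess is incompatible with equilibrium.
Their games have infinite duration.
Ours last one round, and the run is stored in the support of the distribution.
We also use Minsky's coding of counters by prime powers~\cite{Minsky}.
Our quadratic form combines a penalty on non-adjacent pairs, in the style of Motzkin and Straus~\cite{MS}, with singular $3\times3$ blocks that are familiar from the theory of copositive matrices~\cite{Hildebrand}.

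\subsection{Structure of the paper}

Section~\ref{sec_background} contains the definitions, and Section~\ref{sec_tools} the two constructions.
We apply them to welfare in Section~\ref{sec_welfare}, to uniqueness in Section~\ref{sec_unique}, and to the payoffs of a single game in Section~\ref{sec_real}.
Three proofs are given in the appendices.

\section{Background}\label{sec_background}

\subsection{Games and equilibria}

A game has a finite set $\Pi$ of \emph{players}.
Each player $i$ chooses an \emph{action} $s_i\in[0,1]$ and receives a payoff $u_i(s)$, where $s\in[0,1]^\Pi$ is the \emph{profile} of actions.
The game is \emph{concave quadratic} if each $u_i$ is a polynomial of degree two with rational coefficients, in which the coefficient of $s_i^2$ is negative.
It is \emph{linear-quadratic} (LQ) if each $u_i$ has the form~\eqref{eq_lq}, with rational $b_i$ and $g_{ij}$.
We write $d_i=\partial u_i/\partial s_i$ for the \emph{marginal payoff} of player $i$.

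\begin{definition}[Correlated equilibrium]
A \emph{correlated equilibrium} (CE) is a Borel probability measure $\mu$ on $[0,1]^\Pi$ such that, for each player $i$ and each Borel map $\zeta:[0,1]\to[0,1]$,
\[
\EE_\mu\big[u_i(\zeta(s_i),s_{-i})\big]\leq\EE_\mu\big[u_i(s)\big].
\]
\end{definition}

A \emph{Nash equilibrium} is a CE that is a product measure.
A \emph{coarse} CE is only required to satisfy the inequality for constant maps $\zeta$.
The \emph{welfare} of $\mu$ is $\sum_i\EE_\mu[u_i]$.
The CEs of a game $\G$ form a nonempty weakly compact set, and $\Opt(\G)$ denotes their maximal welfare.
In an LQ game the action $0$ always yields $0$, so all CE payoffs are nonnegative.

We write $\delta_x$ for the Dirac measure at $x$, and $|\rho|$ for the total mass of a measure $\rho$.
For $a>0$ and a measure $\rho$ on $(0,\infty)$, we write $a_*\rho$ for the image of $\rho$ under $x\mapsto ax$.

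\subsection{Counter machines}

A \emph{counter machine} has finitely many states, an initial state $q_0$, and counters $1,\dots,k$ with values in $\NN$.
Its transitions have the form $(q,\mathit{op},q')$, where $\mathit{op}$ is $\mathsf{inc}(c)$, $\mathsf{dec}(c)$ or $\mathsf{zero}(c)$.
The first operation increments counter $c$.
The second requires it to be positive, and decrements it.
The third requires it to be zero.
At most one transition is possible in each configuration, and the machine \emph{halts} when none is.
By duplicating states, we may assume that $q\neq q'$ in every transition.

We fix a universal machine $\U$ with $k\geq2$ counters~\cite{Minsky}: from the counter values $(m,y,0,\dots,0)$, it halts if and only if the $m$-th Turing machine halts on input $y$.
We use two classical sets~\cite{Rogers}:
\begin{itemize}
\item $\Halt=\{m\mid \U\text{ halts from }(m,0,\dots,0)\}$, which is $\Sigma^0_1$-complete;
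\item $\Tot=\{m\mid \U\text{ halts from }(m,y,0,\dots,0)\text{ for all }y\}$, which is $\Pi^0_2$-complete.
\end{itemize}

\subsection{Decision problems}

\begin{pb}[Welfare threshold]
Given an LQ game $\G$ and a rational number $t$, is $\Opt(\G)\geq t$?
\end{pb}

\begin{pb}[Uniqueness]
Given an LQ game $\G$, does $\G$ have exactly one CE?
\end{pb}

The first and last rows of Table~\ref{table_results} follow from Tarski's theorem~\cite{Tarski}.
Indeed, by strict concavity, Nash equilibria are Dirac measures.
The conditions defining a coarse CE involve only moments of order at most two, and so do its payoffs and its mean square distance to a given Nash equilibrium.
By Carath\'eodory's theorem, it is then enough to consider measures with a bounded number of atoms.

\subsection{A characterization of correlated equilibria}

By concavity, only small deviations matter.
We will use this standard fact in the following form.

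\begin{lemma}\label{lm_ce}
In a concave quadratic game, a probability measure $\mu$ is a CE if and only if, for each player $i$, almost surely,
\[
s_i\,\EE_\mu[d_i\mid s_i]\geq0\qquad\text{and}\qquad(1-s_i)\,\EE_\mu[d_i\mid s_i]\leq0 .
\]
\end{lemma}

\begin{proof}
Let $-a$ be the coefficient of $s_i^2$ in $u_i$, and let $D(s_i)$ be a bounded Borel version of $\EE_\mu[d_i\mid s_i]$.
The gain from the deviation $\zeta$ is the expectation of
\[
(\zeta(s_i)-s_i)D(s_i)-a(\zeta(s_i)-s_i)^2 .
\]
If both conditions hold, this expression is almost surely nonpositive.
Conversely, let $\zeta(x)$ be the point of $[0,1]$ nearest to $x+D(x)/(2a)$.
The expression is then nonnegative everywhere, and positive wherever one of the conditions fails.
\end{proof}

\section{General constructions}\label{sec_tools}

We reach games from machines through an intermediate model, in which mass circulates among the vertices of a finite graph and carries a label in $(0,1]$.

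\subsection{To turn flows into equilibria: the circuit game}

\begin{definition}[Circuit]
A \emph{circuit} consists of a finite set of \emph{vertices}, a distinguished vertex $w$ called the \emph{anchor}, and a finite set of \emph{rules}.
A rule has one of the forms
\[
j_0\to(j_1,a_1)\qquad\text{or}\qquad j_0\to p_1\,(j_1,a_1)+p_2\,(j_2,a_2),
\]
where the $j_\ell$ are pairwise distinct vertices, the $a_\ell$ and $p_\ell$ are positive rationals, and $p_1+p_2=1$.
Every vertex must occur in some rule.

The indices $\ell$ that appear in a rule are its \emph{ends}.
The end $0$ is the \emph{source}, and the others are the \emph{branches}.
We set $a_0=p_0=1$, and in the first form we also set $p_1=1$ and $p_2=0$.
The rule is \emph{enabled} at $x>0$ if every end $\ell$ satisfies $a_\ell x\leq1$, with equality when $j_\ell=w$.
\end{definition}

A rule takes mass with label $x$ at its source, and sends the fraction $p_\ell$ of it to $j_\ell$ with label $a_\ell x$.
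Mass can enter or leave the anchor only with label $1$.

\begin{definition}[Flow]
A \emph{preflow} $\varphi$ gives each rule $r$ a finite Borel measure $\varphi_r$ on the set of points where $r$ is enabled.
For each vertex $j$:
\begin{itemize}
\item $\Out_j$ is the sum of the measures $\varphi_r$ over the rules $r$ with source $j$;
\item $\In_j$ is the sum of the measures $p_\ell\,(a_\ell)_*\varphi_r$ over the rules $r$ and their branches $\ell$ with $j_\ell=j$;
\item the \emph{throughput} of $j$ is $\tau_j=|\Out_j|$.
\end{itemize}
The preflow is a \emph{flow} if $\In_j=\Out_j$ for every $j$.
Its \emph{cost}, possibly infinite, is $\cost(\varphi)=\sum_r\int x^{-2}\,d\varphi_r(x)$.
\end{definition}

For example, take the two rules $w\to(j,\frac12)$ and $j\to(w,2)$.
A flow gives them the measures $\tau\delta_1$ and $\tau\delta_{1/2}$, for some $\tau\geq0$.
Both vertices have throughput $\tau$, and the cost is $5\tau$.

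In the game associated with a circuit, players are grouped into overlapping triples.
Equilibrium will force the mediator to recommend positive actions to at most one triple at a time, in fixed proportions.

\begin{definition}[Circuit game]\label{def_game}
Let $\C$ be a circuit. The LQ game $\G(\C)$ is defined as follows.
\begin{itemize}
\item \emph{Players.}
Each vertex is a player.
Each rule adds three \emph{ports} $\pi_0,\pi_1,\pi_2$, and one \emph{helper} $h_\ell$ for each of its ends.
Let $n$ be the number of players.

\item \emph{Triples.}
A \emph{triple} $T$ is an ordered set of three players, with a \emph{ratio} $v_T\in(0,1]$ and three \emph{charges} $(\chi_{T,i})_{i\in T}$ of sum zero.
Given a rule, let $v_\ell=a_\ell/\max_{\ell'}a_{\ell'}$, and let $\sigma_0=1$ and $\sigma_1=\sigma_2=-1$.
The rule creates:
\begin{itemize}
\item a \emph{core} $(\pi_0,\pi_1,\pi_2)$, with ratio $1$ and charges $(1,-p_1,-p_2)$;
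\item for each end $\ell$, a \emph{link} $(j_\ell,\pi_\ell,h_\ell)$, with ratio $v_\ell$ and charges $(\sigma_\ell v_\ell^2,-\sigma_\ell v_\ell^2,0)$.
\end{itemize}
The vector $e_T\in\RR^\Pi$ has coordinates $(v_T,1,1)$ on $T$, and $0$ elsewhere.
Two distinct players are \emph{adjacent} if some triple contains both.
That triple is then unique.

\item \emph{Matrix.}
We set $M_{ii}=1$.
For distinct players $i,j$ of a triple $T=(i_1,i_2,i_3)$, we set
\[
M_{ij}=Q_{ij}+\frac{\chi_{T,i}-\chi_{T,j}}{3\,e_{T,i}\,e_{T,j}},
\qquad
Q_{ij}=\begin{cases}v_T^2/2-1&\text{if }\{i,j\}=\{i_2,i_3\},\\ -v_T/2&\text{otherwise.}\end{cases}
\]
Let $B$ be the largest $|M_{ij}|$ over adjacent pairs, and $v_{\min}$ the least ratio of a triple.
For distinct non-adjacent players, we set $M_{ij}=K$, where $K=32n^4/v_{\min}^2+2B/v_{\min}$.

\item \emph{Payoffs.}
For $i\neq w$, we set $b_i=0$ and $g_{ij}=-M_{ij}$.
For the anchor, we set $b_w=-1$ and $g_{wj}=-2M_{wj}$.
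\end{itemize}
\end{definition}

\begin{theorem}[App.~\ref{pf_circuit}]\label{thm_circuit}
Let $\C$ be a circuit.
Each CE $\mu$ of $\G(\C)$ induces a flow of $\C$, and the following holds.
\begin{enumerate}
\item[(a)] The throughputs of that flow satisfy $\EE_\mu[u_j]=\tau_j$ for each vertex $j$, and $\EE_\mu[s_w]=2\tau_w$.
\item[(b)] The flow is zero if and only if $\mu=\delta_0$. Moreover, $\delta_0$ is the unique Nash equilibrium.
\item[(c)] Every flow of cost at most $1/3$ is induced by some CE.
\item[(d)] Every profile $s$ satisfies $\frac12s_wd_w(s)+\sum_{i\neq w}s_id_i(s)\leq0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof sketch]
The sum in (d) equals $-s^\top Ms-\frac12s_w(1-s_w)$.
The form $s^\top Ms$ is nonnegative on the cube, and vanishes only on multiples of the vectors $e_T$.
By Lemma~\ref{lm_ce}, the sum has nonnegative expectation in a CE.
Hence a CE uses only profiles $te_T$ with $s_w\in\{0,1\}$.

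A player who is told a positive action does not learn which triple is active.
She would like to lower her action in triples where her charge is positive, and to raise it where it is negative.
She obeys when these effects cancel.
For the ports, this imposes the proportions $p_\ell$.
For a vertex $j$, it is the equation $\In_j=\Out_j$.
The cost controls the total probability that the mediator needs.
\end{proof}

\subsection{To turn runs into flows: the machine circuit}

Let $P_1=2,P_2=3,\dots,P_k$ be the first $k$ primes, let $P=P_k$, and let $\gamma=1/(2P^2)$.
The \emph{code} of a vector $\nu\in\NN^k$ is $\code{\nu}=\prod_cP_c^{-\nu_c}$.
Let $X_0$ be the set of all codes.
For $1\leq c\leq k$, let $X_c$ be the set of codes of vectors with $\nu_c=0$.

A rule cannot read an exponent in the label.
We therefore allow any transition to be attempted, and divert part of the mass to an \emph{inspector}, which can pass it on to the anchor only if the transition was legal.

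\begin{definition}[Machine circuit]
The vertices of the circuit $\C_\U$ are the anchor $w$, the states of $\U$, and the inspectors $I_c$ and $J_c$ for $0\leq c\leq k$.
Its rules are:
\begin{itemize}
\item $q\to\gamma\,(q',a)+(1-\gamma)\,(I,a)$ for each transition $(q,\mathit{op},q')$, where
\[
(I,a)=\begin{cases}(I_0,1/P_c)&\text{if }\mathit{op}=\mathsf{inc}(c),\\ (I_0,P_c)&\text{if }\mathit{op}=\mathsf{dec}(c),\\ (I_c,1)&\text{if }\mathit{op}=\mathsf{zero}(c);\end{cases}
\]
\item $I_c\to(J_c,P_{c'})$ for $0\leq c\leq k$ and each counter $c'\neq c$;
\item $J_c\to(I_c,1)$ and $I_c\to(w,1)$ for $0\leq c\leq k$.
\end{itemize}
An \emph{extension} of $\C_\U$ is obtained by adding vertices and rules.
The source of a new rule must be $w$ or a new vertex, and each of its branches must lead to $q_0$, to $I_0$ or to a new vertex.
\end{definition}

Given a flow, we call a pair $(j,x)$ \emph{loaded} if $\Out_j(\{x\})>0$.
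For $j\neq w$, a \emph{return from $(j,x)$} is a preflow of $\C_\U$ that carries one unit of mass from $(j,x)$ to the anchor.
Formally, it satisfies $\Out_j=\In_j+\delta_x$, $\In_w=\delta_1$, and $\Out_i=\In_i$ for all $i\notin\{j,w\}$.

\begin{lemma}[App.~\ref{pf_machine}]\label{lm_machine}
Every flow of an extension of $\C_\U$ has the following properties.
\begin{enumerate}
\item[(a)] If $(q_0,\code{\nu})$ is loaded, then $\U$ does not halt from $\nu$.
\item[(b)] If $\tau_w=0$, then every vertex of $\C_\U$ has throughput $0$.
\end{enumerate}
Moreover, the following returns exist.
\begin{enumerate}
\item[(c)] If $x\in X_c$, there is a return from $(I_c,x)$ of cost at most $3x^{-2}$.
\item[(d)] If $\U$ does not halt from $\nu$, there is a return from $(q_0,\code{\nu})$ of cost at most $8P^2\code{\nu}^{-2}$.
\end{enumerate}
\end{lemma}

\section{Optimal welfare}\label{sec_welfare}

\subsection{Upper bound}

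When no CE reaches a threshold, this can be certified.
The following is an effective form of the convergence of the outer relaxations of~\cite{SPO}.

\begin{proposition}[App.~\ref{pf_upper}]\label{prop_upper}
The following problem is in $\Pi^0_1$: given a concave quadratic game and a polynomial $f$ with rational coefficients, is there a CE $\mu$ with $\EE_\mu[f]\geq0$?
\end{proposition}

\subsection{Inapproximability}

For the lower bound, we connect the anchor to the initial state of the machine.
We then add one player, who magnifies the effect of any nonzero flow.

\begin{theorem}\label{thm_gap}
There is an integer $n$ with the following property.
Given integers $m\geq0$ and $N\geq1$, one can compute an $n$-player LQ game, whose unique Nash equilibrium is $\delta_0$, such that:
\begin{itemize}
\item if $m\in\Halt$, then $\delta_0$ is the only CE;
\item if $m\notin\Halt$, then some CE has welfare at least $N$.
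\end{itemize}
\end{theorem}

\begin{proof}
Let $\C$ be the extension of $\C_\U$ by the rule $w\to(q_0,2^{-m})$, and let $\varepsilon=1/(27P^24^m)$.
Add to $\G(\C)$ a player $z$ with payoff
\[
u_z(s)=\frac{N}{\varepsilon}\,s_zs_w-\frac{s_z^2}{2},
\]
and leave the other payoffs unchanged.
The number of players does not depend on $m$ or $N$.
Every CE of the new game projects to a CE of $\G(\C)$, and every Nash equilibrium to a Nash equilibrium.
If the projection is $\delta_0$, then $d_z=-s_z$ almost surely, and Lemma~\ref{lm_ce} gives $s_z=0$.
In particular, $\delta_0$ is the unique Nash equilibrium, by Theorem~\ref{thm_circuit}(b).

\begin{itemize}
\item \emph{If $m\in\Halt$.}
In a flow with $\tau_w>0$, the pair $(q_0,2^{-m})$ would be loaded, contrary to Lemma~\ref{lm_machine}(a).
So every flow has $\tau_w=0$, and is zero by Lemma~\ref{lm_machine}(b).
By Theorem~\ref{thm_circuit}(b), the only CE is $\delta_0$.

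\item \emph{If $m\notin\Halt$.}
Give the new rule the measure $\delta_1$, and add a return from $(q_0,2^{-m})$ as in Lemma~\ref{lm_machine}(d).
This is a flow with $\tau_w=1$ and cost at most $1+8P^24^m\leq9P^24^m$.
After multiplication by $\varepsilon$, its cost is at most $1/3$.
It is therefore induced by a CE of $\G(\C)$, in which $\EE[s_w]=2\varepsilon$.

Let $z$ always play $1$.
Since $\EE[d_z]=2N-1\geq0$, we obtain a CE of the new game.
Player $z$ receives $2N-\frac12\geq N$, and the other payoffs are nonnegative.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{cor_welfare}
The following statements hold even for a fixed number of players.
\begin{enumerate}
\item[(a)] The welfare threshold problem is $\Pi^0_1$-complete.
\item[(b)] Let $\alpha\geq1$ and $\beta\geq0$. No algorithm computes, from an LQ game $\G$, a rational $x$ with $\Opt(\G)/\alpha-\beta\leq x\leq\alpha\,\Opt(\G)+\beta$.
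\item[(c)] No algorithm approximates $\Opt(\G)$ with additive error less than $1/4$ in concave quadratic games whose payoffs lie in $[-1,1]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Proposition~\ref{prop_upper} and Theorem~\ref{thm_gap}.
For (b), take $N>2\alpha\beta$ in the theorem: then $x\leq\beta$ if and only if $m\in\Halt$.

For (c), add a further player $z'$ with payoff $s_{z'}s_z-s_{z'}^2/2$.
Multiply the other payoffs by a positive rational small enough to bring them into $[-1,1]$, which does not change the CEs.
If $m\in\Halt$, the only CE is still $\delta_0$.
Otherwise, there is a CE in which $z$ and $z'$ always play $1$, and its welfare is at least $1/2$.
\end{proof}

\section{Uniqueness}\label{sec_unique}

Theorem~\ref{thm_gap} already shows that uniqueness is undecidable.
The problem lies one level higher than the threshold problem, because the mediator can also choose the input of the machine.

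\begin{theorem}\label{thm_unique}
The uniqueness problem is $\Pi^0_2$-complete.
Hardness holds for a fixed number of players, in games whose unique Nash equilibrium is $\delta_0$.
\end{theorem}

\begin{proof}
\leavevmode
\begin{itemize}
\item \emph{Membership.}
A CE always exists, and a measure on the cube is determined by its moments.
Thus uniqueness fails if and only if there are a monomial $f$ and rationals $t<t'$ such that some CE has $\EE[f]\leq t$ and some CE has $\EE[f]\geq t'$.
By Proposition~\ref{prop_upper}, this is a $\Sigma^0_2$ condition.

\item \emph{Hardness.}
Given $m$, let $\C$ be the extension of $\C_\U$ by two vertices $A,A'$ and the rules
\[
w\to(A,2^{-m}),\qquad A\to(A',\tfrac13),\qquad A'\to(A,1),\qquad A\to(q_0,1).
\]
We show that $\G(\C)$ has a unique CE if and only if $m\in\Tot$.
Write $x_y=2^{-m}3^{-y}$ for the code of $(m,y,0,\dots,0)$.

Suppose that $\U$ does not halt from $(m,y,0,\dots,0)$.
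Send one unit of mass from $w$ to $A$, then $y$ times around the loop through $A'$, and then to $q_0$.
Add a return from $(q_0,x_y)$.
This is a nonzero flow of finite cost.
By Theorem~\ref{thm_circuit}, a small multiple of it is induced by a CE other than $\delta_0$.

Suppose now that $m\in\Tot$, and consider any flow.
By Lemma~\ref{lm_machine}(a), the measure of the rule $A\to(q_0,1)$ has no atom at any $x_y$.
All the mass at $(A,x_y)$ therefore goes around the loop, so that
\[
\tau_w\leq\Out_A(\{x_0\})\leq\Out_A(\{x_1\})\leq\cdots
\]
As $\Out_A$ is finite, $\tau_w=0$.
By Lemma~\ref{lm_machine}(b), only the two rules of the loop can have nonzero measures.
Hence $\Out_A=(\frac13)_*\Out_A$, and comparing first moments gives $\Out_A=0$.
The flow is zero, and $\delta_0$ is the only CE.\qedhere
\end{itemize}
\end{proof}

\section{Equilibrium payoffs of a single game}\label{sec_real}

\subsection{A non-computable optimum}

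The previous results exclude algorithms that work for all games.
We now run the machine on all inputs at once, with geometrically decreasing masses, to obtain one game for which no algorithm works.

\begin{theorem}\label{thm_real}
There are an LQ game and a player $z$ such that the maximum of $\EE_\mu[u_z]$ over all CEs $\mu$ is a non-computable real number.
There is also a concave quadratic game $\G$ such that $\Opt(\G)$ is non-computable.
\end{theorem}

\begin{proof}
Let $\Omega=\sum_{m\notin\Halt}8^{-m}$.
The terms of index greater than $m$ add up to at most $8^{-m}/7$.
Approximations of $\Omega$ would thus decide successively whether $0,1,2,\dots$ belong to $\Halt$, so $\Omega$ is not computable.

Let $\C$ be the extension of $\C_\U$ by four vertices $A,A',F,z$ and the rules
\begin{gather*}
w\to(A,1),\qquad A\to\tfrac18\,(A',\tfrac12)+\tfrac78\,(F,1),\qquad A'\to(A,1),\\
F\to(I_0,1),\qquad F\to(z,1),\qquad z\to(q_0,1).
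\end{gather*}

\begin{itemize}
\item \emph{Every flow satisfies $\tau_z\leq\frac78\Omega\tau_w$.}
Conservation at $A$ and $A'$ gives $\Out_A=\tau_w\delta_1+\frac18(\frac12)_*\Out_A$.
Since $\Out_A$ is finite, iterating this equation yields
\[
\Out_A=\tau_w\sum_{m\geq0}8^{-m}\delta_{2^{-m}} .
\]
Moreover, $\Out_z\leq\Out_F=\frac78\Out_A$.
If $(z,2^{-m})$ is loaded, then so is $(q_0,2^{-m})$, and $m\notin\Halt$ by Lemma~\ref{lm_machine}(a).
The inequality follows.

\item \emph{Some flow has $\tau_w=1$, $\tau_z=\frac78\Omega$ and cost at most $18P^2$.}
Take $\Out_A$ as above, with $\tau_w=1$.
Send the mass at $(F,2^{-m})$ to $I_0$ if $m\in\Halt$, and through $z$ to $q_0$ otherwise.
Complete the flow with the corresponding multiples of the returns of Lemma~\ref{lm_machine}.
We have $\sum_m8^{-m}4^m=2$.
Hence the rules with sources $w,A,A',F,z$ cost at most $1,2,1,2,2$ respectively, and the returns cost at most $16P^2$ in total.
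The sum is at most $18P^2$.

\item \emph{Bounding the throughput of the anchor.}
Let $L=27P^2$.
Add to $\G(\C)$ a player $o$ with payoff $s_o(Ls_w-1)-s_o^2/2$, and add the term $-2Ls_os_w$ to $u_w$.
Call the resulting LQ game $\G'$.
In $\G'$, the sum $\frac12s_wd_w+\sum_{i\neq w}s_id_i$ equals the corresponding sum in $\G(\C)$, plus
\[
-Ls_os_w+s_o(Ls_w-1-s_o)=-s_o(1+s_o).
\]
By Theorem~\ref{thm_circuit}(d), it is at most $-s_o$.
By Lemma~\ref{lm_ce}, its expectation in a CE is nonnegative.
So $s_o=0$ almost surely in every CE of $\G'$.

When $s_o=0$ almost surely, the conditions of Lemma~\ref{lm_ce} for the old players are those of $\G(\C)$, and the condition for $o$ is $\EE[Ls_w-1]\leq0$.
The CEs of $\G'$ are therefore exactly the CEs of $\G(\C)$ with $\EE[s_w]\leq1/L$, extended by $s_o=0$.
\end{itemize}

By Theorem~\ref{thm_circuit}(a), every CE of $\G'$ has $\tau_w\leq1/(2L)$, and thus $\EE[u_z]\leq7\Omega/(16L)$.
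The flow of the second step, multiplied by $1/(2L)$, has cost at most $1/3$ and attains that bound.
The maximum is therefore $7\Omega/(16L)$, which is not computable.

For the second claim, add to $\G'$ a player $o'$ with payoff $-s_{o'}^2-\sum_{i\neq z}u_i$, where the sum ranges over the players of $\G'$.
This player chooses $0$ in every CE and affects nobody, and the welfare is then $\EE[u_z]$.
\end{proof}

\subsection{Consequences for inner and outer bounds}

We return to the questions of~\cite{SOP11}.
In the game $\G'$, the image of the set of CEs under the single moment $\mu\mapsto\EE_\mu[u_z]$ is an interval $[0,\omega]$, with $\omega=7\Omega/(16L)$.
It is described by two inequalities, but one of them cannot be computed.

\begin{corollary}\label{cor_real}
In the game $\G'$:
\begin{enumerate}
\item[(a)] the set of CE payoff vectors is not a projection of a set defined by finitely many polynomial inequalities with computable coefficients;
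\item[(b)] no computable sequence of lower bounds on $\omega$ converges to $\omega$;
\item[(c)] no computable sequence of upper bounds on $\omega$ converges to $\omega$ at a computable rate.
\end{enumerate}
\end{corollary}

\begin{proof}
The computable reals form a real closed field~\cite{Rice}.
By quantifier elimination, a description as in (a) would place $\omega$ in that field.
Enumerating $\Halt$ gives upper bounds that converge to $\omega$, so lower bounds as in (b) would make $\omega$ computable.
So would a rate as in (c).
\end{proof}

Part (c) applies in particular to the semidefinite hierarchy of~\cite{SPO}.
Its values converge to $\omega$, but the order needed for a given accuracy is not bounded by any computable function.

\begin{thebibliography}{99}

\bibitem{ADFGSZ} I.~Anagnostides, C.~Daskalakis, G.~Farina, N.~Golowich, T.~Sandholm and B.~H. Zhang. On the complexity of correlated equilibria beyond normal-form games. arXiv:2605.17665, 2026.

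\bibitem{Aumann} R.~J. Aumann. Subjectivity and correlation in randomized strategies. \emph{Journal of Mathematical Economics} 1, 1974.

\bibitem{BCZ} C.~Ballester, A.~Calv\'o-Armengol and Y.~Zenou. Who's who in networks. Wanted: the key player. \emph{Econometrica} 74, 2006.

\bibitem{BKD} Y.~Bramoull\'e, R.~Kranton and M.~D'Amours. Strategic interaction and networks. \emph{American Economic Review} 104, 2014.

\bibitem{BRV} L.~Brice, J.-F. Raskin and M.~van den Bogaard. Rational verification and checking for Nash and subgame-perfect equilibria in graph games. arXiv preprint, 2023.

\bibitem{EHL} E.~Einy, O.~Haimanko and D.~Lagziel. Strong robustness to incomplete information and the uniqueness of a correlated equilibrium. \emph{Economic Theory} 73, 2022.

\bibitem{GZ} I.~Gilboa and E.~Zemel. Nash and correlated equilibria: some complexity considerations. \emph{Games and Economic Behavior} 1, 1989.

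\bibitem{HM} S.~Hart and A.~Mas-Colell. Markets, correlation, and regret-matching. \emph{Games and Economic Behavior} 93, 2015.

\bibitem{HS} S.~Hart and D.~Schmeidler. Existence of correlated equilibria. \emph{Mathematics of Operations Research} 14, 1989.

\bibitem{Hildebrand} R.~Hildebrand. The extreme rays of the $5\times5$ copositive cone. \emph{Linear Algebra and its Applications} 437, 2012.

\bibitem{KR} F.~W. Kong and B.~Rustem. Welfare-maximizing correlated equilibria using Kantorovich polynomials with sparsity. \emph{Journal of Global Optimization} 57, 2013.

\bibitem{Minsky} M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{MS} T.~S. Motzkin and E.~G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canadian Journal of Mathematics} 17, 1965.

\bibitem{Neyman} A.~Neyman. Correlated equilibrium and potential games. \emph{International Journal of Game Theory} 26, 1997.

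\bibitem{PR} C.~H. Papadimitriou and T.~Roughgarden. Computing correlated equilibria in multi-player games. \emph{Journal of the ACM} 55, 2008.

\bibitem{Rice} H.~G. Rice. Recursive real numbers. \emph{Proceedings of the American Mathematical Society} 5, 1954.

\bibitem{Rogers} H.~Rogers. \emph{Theory of Recursive Functions and Effective Computability}. McGraw-Hill, 1967.

\bibitem{SOP08} N.~D. Stein, A.~Ozdaglar and P.~A. Parrilo. Separable and low-rank continuous games. \emph{International Journal of Game Theory} 37, 2008.

\bibitem{SOP11} N.~D. Stein, A.~Ozdaglar and P.~A. Parrilo. Structure of extreme correlated equilibria: a zero-sum example and its implications. \emph{International Journal of Game Theory} 40, 2011. arXiv:1002.0035.

\bibitem{SPO} N.~D. Stein, P.~A. Parrilo and A.~Ozdaglar. Correlated equilibria in continuous games: characterization and computation. \emph{Games and Economic Behavior} 71, 2011. arXiv:0812.4279.

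\bibitem{Tarski} A.~Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press, 1951.

\bibitem{Ui} T.~Ui. Correlated equilibrium and concave games. \emph{International Journal of Game Theory} 37, 2008.

\bibitem{UW} M.~Ummels and D.~Wojtczak. The complexity of Nash equilibria in stochastic multiplayer games. \emph{Logical Methods in Computer Science} 7(3), 2011.

\bibitem{ZSV} R.~Zheng, R.~Sim and A.~Varvitsiotis. Global optimization for welfare maximization in games. arXiv:2612.36433, 2026.

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm_circuit}}\label{pf_circuit}

We keep the notation of Definition~\ref{def_game}, and begin with the properties of the matrix.

\begin{lemma}\label{lm_matrix}
The matrix $M$ has the following properties.
\begin{enumerate}
\item[(i)] If $i\in T$, then $e_{T,i}\,(Me_T)_i=\chi_{T,i}$.
\item[(ii)] If $i\notin T$, then $(Me_T)_i\geq0$.
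\item[(iii)] If $s\geq0$, then $s^\top Ms\geq0$, with equality only if $s=te_T$ for some triple $T$ and some $t\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a nonempty set of pairwise adjacent players a \emph{clique}.
\begin{itemize}
\item \emph{Every clique is contained in a triple.}
A helper is adjacent only to the other members of its link, so we may assume that the clique contains no helper.
Two vertices are never adjacent, and neither are ports of different rules.
If the clique contains no vertex, it therefore lies in a core.
Otherwise, it contains exactly one vertex.
The ends of a rule have distinct vertices, so that vertex is adjacent to at most one port of each rule.
The clique then contains at most one port, and lies in a link.

\item \emph{The form of a triple.}
Let $T$ have ratio $v$.
The terms of $M$ that involve charges are antisymmetric.
On vectors supported in $T$, the form $s^\top Ms$ is thus the form of the symmetric matrix $Q$, completed by a unit diagonal:
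\begin{align*}
q_T(x,y,z)&=x^2+y^2+z^2-vx(y+z)-(2-v^2)yz\\
&=\Big(x-v\,\frac{y+z}{2}\Big)^2+\Big(1-\frac{v^2}{4}\Big)(y-z)^2 .
\end{align*}
It is nonnegative, and its kernel is spanned by $(v,1,1)$.

Let $x,y,z\geq0$, let $\xi=(y+z)/2$, and let $\kappa=\sqrt{q_T(x,y,z)}$.
Then $|x-v\xi|\leq\kappa$ and $|y-\xi|=|z-\xi|\leq\kappa$.
So $\max(x,y,z)\leq\xi+\kappa$ and $\min(x,y,z)\geq v\xi-\kappa$, which gives
\begin{equation}\label{eq_spread}
2\sqrt{q_T(x,y,z)}\geq v\max(x,y,z)-\min(x,y,z).
\end{equation}

\item \emph{Proof of (i).}
The matrix $Q$ annihilates $(v,1,1)$, and the charges have sum zero. Hence
\[
e_{T,i}\,(Me_T)_i=\sum_{j\in T}\frac{\chi_{T,i}-\chi_{T,j}}{3}=\chi_{T,i}.
\]

\item \emph{Proof of (ii).}
No clique has four members, so $i$ is non-adjacent to some member of $T$.
Hence $(Me_T)_i\geq Kv_{\min}-2B\geq0$.

\item \emph{Proof of (iii).}
Let $s\neq0$, scaled so that its largest coordinate is $1$.
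Order the players by nonincreasing value of $s_i$.
Let $S$ be the longest initial segment that is a clique, and let $T$ be a triple containing $S$.
Let $s'\in\RR^T$ agree with $s$ on $S$ and vanish on $T\setminus S$.
Put $\alpha=\min_{i\in S}s_i$ and $\beta=\max_{i\notin S}s_i$, so that $\beta\leq\alpha$.

Expand $s^\top Ms$ using the symmetric part of $M$, all of whose entries are at least $-1$.
The pairs in $S\times S$ contribute $q_T(s')$.
Every other ordered pair contributes at least $-\beta$.
The first player after $S$ has coordinate $\beta$ and is non-adjacent to some member of $S$, and the two corresponding ordered pairs contribute at least $2K\alpha\beta$.
Therefore
\[
s^\top Ms\geq q_T(s')+\beta\,(2K\alpha-n^2).
\]
Let $\eta=v_{\min}^2/(32n^2)$, so that $K\eta\geq n^2$.

If $\alpha\geq\eta$, the right-hand side is at least $q_T(s')+n^2\beta\geq0$.
Equality requires $\beta=0$ and $q_T(s')=0$, and then $s$ is a multiple of $e_T$.

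If $\alpha<\eta$, then $s'$ has one coordinate equal to $1$ and another below $\eta\leq v_{\min}/2$.
By~\eqref{eq_spread}, $q_T(s')\geq v_{\min}^2/16$.
Since $\beta<\eta$, we get $s^\top Ms\geq v_{\min}^2/16-n^2\eta>0$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_circuit}]
Let $\theta_w=\frac12$, and $\theta_i=1$ for $i\neq w$.
The marginal payoffs of $\G(\C)$ are
\[
d_i(s)=-(Ms)_i\quad(i\neq w),\qquad d_w(s)=-2(Ms)_w-(1-s_w).
\]
Consequently
\begin{equation}\label{eq_sum}
\sum_i\theta_is_id_i(s)=-s^\top Ms-\tfrac12s_w(1-s_w),
\end{equation}
and part (d) follows from Lemma~\ref{lm_matrix}(iii).

Let $Z$ be the set of profiles $s=te_T$, with $T$ a triple and $t\in[0,1]$, that satisfy $s_w\in\{0,1\}$.
The largest coordinate of $e_T$ is $1$, so~\eqref{eq_sum} is negative at every profile outside $Z$.
A nonzero point of $Z$ determines $T$ and $t$.
At such a point, Lemma~\ref{lm_matrix}(i) gives
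\begin{equation}\label{eq_charge}
\theta_is_id_i(s)=-\chi_{T,i}\,t^2\qquad\text{for all }i\in T.
\end{equation}
For a probability measure $\mu$ on $Z$ and a triple $T$, define a finite measure $\rho_T$ on $(0,1]$ by
\[
\rho_T(E)=\int_{\{te_T\,\mid\,t\in E\}}t^2\,d\mu .
\]

\begin{itemize}
\item \emph{The equilibrium conditions.}
We claim that a probability measure $\mu$ is a CE if and only if $\mu(Z)=1$ and
\begin{equation}\label{eq_balance}
\sum_{T\ni i}\chi_{T,i}\,(e_{T,i})_*\rho_T=0\qquad\text{for every player }i.
\end{equation}
When $\mu(Z)=1$, equation~\eqref{eq_charge} shows that the left-hand side gives each Borel set $E\subseteq(0,1]$ the mass $-\theta_i\EE_\mu[\mathbf{1}_{s_i\in E}\,s_id_i]$.
So~\eqref{eq_balance} says exactly that $s_i\EE_\mu[d_i\mid s_i]=0$ almost surely.

Let $\mu$ be a CE.
By Lemma~\ref{lm_ce}, each variable $s_i\EE_\mu[d_i\mid s_i]$ is nonnegative.
By~\eqref{eq_sum}, the $\theta$-weighted sum of their expectations is nonpositive.
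Hence all these variables vanish almost surely, and so does~\eqref{eq_sum}.
This gives $\mu(Z)=1$ and~\eqref{eq_balance}.

Conversely, assume these two conditions.
Then $\EE_\mu[d_i\mid s_i]=0$ almost surely on $\{s_i>0\}$.
If $s\in Z$ and $s_i=0$, then either $s=0$, or $s=te_T$ with $i\notin T$.
In both cases $d_i(s)\leq0$, using Lemma~\ref{lm_matrix}(ii) in the second.
By Lemma~\ref{lm_ce}, $\mu$ is a CE.

\item \emph{Their meaning in the circuit.}
Let $\mu(Z)=1$.
For a rule $r$, write $\rho_r$ for the measure of its core and $\rho_{r,\ell}$ for that of its link $\ell$.
Define $\varphi_r=(v_0)_*\rho_r$.

Equation~\eqref{eq_balance} is trivial for helpers, and for the port $\pi_2$ of a rule with one branch, since their only charge is $0$.
For the port of an end $\ell$, it reads $\sigma_\ell p_\ell\,\rho_r-\sigma_\ell v_\ell^2\,\rho_{r,\ell}=0$, that is,
\begin{equation}\label{eq_port}
v_\ell^2\,\rho_{r,\ell}=p_\ell\,\rho_r .
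\end{equation}
Assume that~\eqref{eq_port} holds for all ends.
Since $v_\ell=a_\ell v_0$, the link $\ell$ contributes
\[
\sigma_\ell v_\ell^2\,(v_\ell)_*\rho_{r,\ell}=\sigma_\ell\,p_\ell\,(a_\ell)_*\varphi_r
\]
to the equation of the vertex $j_\ell$.
For a vertex $j$, equation~\eqref{eq_balance} therefore reads $\Out_j-\In_j=0$.

\item \emph{From equilibria to flows.}
Let $\mu$ be a CE.
To see that $\varphi$ is a flow, it remains to check that $r$ is enabled at $\varphi_r$-almost every point $x=v_0t$.
We have $a_\ell x=v_\ell t\leq1$ for each end.
If $j_\ell=w$, then $\rho_{r,\ell}$ is carried by $\{t\mid v_\ell t=1\}$, by definition of $Z$.
By~\eqref{eq_port}, so is $\rho_r$, and thus $a_\ell x=1$.
We call $\varphi$ the flow \emph{induced} by $\mu$.

\item \emph{Proof of (a).}
Let $j$ be a vertex. Summing over all ends with $j_\ell=j$, we obtain
\[
\EE_\mu[s_j^2]=\sum v_\ell^2\,|\rho_{r,\ell}|=\sum p_\ell\,|\varphi_r|=|\Out_j|+|\In_j|=2\tau_j .
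\]
In an LQ game, $u_j=s_jd_j+s_j^2/2$.
Since $\EE_\mu[s_jd_j]=0$, we get $\EE_\mu[u_j]=\tau_j$.
Since $s_w\in\{0,1\}$ almost surely, we get $\EE_\mu[s_w]=2\tau_w$.

\item \emph{Proof of (b).}
By~\eqref{eq_port}, the flow is zero if and only if all the $\rho_T$ are, that is, if and only if $\mu=\delta_0$.
The measure $\delta_0$ satisfies the equilibrium conditions.
Any other Nash equilibrium would be the Dirac measure at some $te_T$ with $t>0$.
It would violate~\eqref{eq_balance} for the first player of $T$, whose charge is nonzero.

\item \emph{Proof of (c).}
Let $\varphi$ be a flow of cost at most $1/3$.
Define $\rho_r=(1/v_0)_*\varphi_r$, and define $\rho_{r,\ell}$ by~\eqref{eq_port}.
Since $\varphi_r$ is carried by the points where $r$ is enabled, these measures are carried by $(0,1]$, and by $\{t\mid v_\ell t=1\}$ if $j_\ell=w$.
For each triple $T$, take the image of the measure $t^{-2}d\rho_T(t)$ under $t\mapsto te_T$.
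The sum $\mu'$ of these images is carried by $Z$.

The core of $r$ has mass $\int(v_0/x)^2\,d\varphi_r(x)$, so the cores have total mass at most $\cost(\varphi)$.
The link $\ell$ of $r$ has mass $p_\ell\int(a_\ell x)^{-2}\,d\varphi_r(x)$, so the links have total mass
\[
\sum_j\int x^{-2}\,d\Out_j(x)+\sum_j\int x^{-2}\,d\In_j(x)=2\,\cost(\varphi).
\]
Hence $|\mu'|\leq1$.
The probability measure $\mu=\mu'+(1-|\mu'|)\,\delta_0$ is carried by $Z$, and its measures $\rho_T$ are the ones just defined.
They satisfy~\eqref{eq_port} and $\Out_j=\In_j$, and thus~\eqref{eq_balance}.
So $\mu$ is a CE, and it induces $\varphi$.\qedhere
\end{itemize}
\end{proof}

\section{Proof of Lemma~\ref{lm_machine}}\label{pf_machine}

\begin{proof}
In a flow, loaded pairs propagate.
If $(j,x)$ is loaded, some rule $r$ with source $j$ has $\varphi_r(\{x\})>0$.
That rule is enabled at $x$, and by conservation, $(j_\ell,a_\ell x)$ is loaded for \emph{each} of its branches.
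Note also that an extension adds no rule whose source is a state or an inspector.

\begin{itemize}
\item \emph{If $(I_c,x)$ is loaded, then $x\in X_c$.}
Either the rule $I_c\to(w,1)$ is enabled at $x$, and $x=1$, or $(J_c,P_{c'}x)$ is loaded for some counter $c'\neq c$.
In the second case, $(I_c,P_{c'}x)$ is loaded too, and we repeat the argument.
The label at least doubles each time and never exceeds $1$, so the first case eventually occurs.
Hence $1/x$ is a product of primes $P_{c'}$ with $c'\neq c$.

\item \emph{Proof of (a).}
Let $(q,\code{\nu})$ be loaded, where $q$ is any state.
Then, for the rule of some transition $(q,\mathit{op},q')$, both $(q',a\code{\nu})$ and $(I,a\code{\nu})$ are loaded.
If $\mathit{op}=\mathsf{dec}(c)$, the previous step gives $P_c\code{\nu}\in X_0$, so $\nu_c\geq1$ by unique factorization.
If $\mathit{op}=\mathsf{zero}(c)$, it gives $\code{\nu}\in X_c$, so $\nu_c=0$.
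An increment is always possible.

In each case, the transition is possible in the configuration $(q,\nu)$.
It leads to a configuration $(q',\nu')$ with $\code{\nu'}=a\code{\nu}$, and $(q',\code{\nu'})$ is loaded.
By induction, the run is infinite.

\item \emph{Proof of (b).}
If $\tau_w=0$, then $\In_w=0$, and the rules $I_c\to(w,1)$ have measure zero.
Fix $c$, and let $\psi_{c'}$ be the measure of the rule $I_c\to(J_c,P_{c'})$.
Then
\[
\Out_{I_c}=\sum_{c'}\psi_{c'},\qquad\Out_{J_c}=\In_{J_c}=\sum_{c'}(P_{c'})_*\psi_{c'}.
\]
These two measures have the same finite mass, and $\Out_{I_c}=\In_{I_c}\geq\Out_{J_c}$.
They are therefore equal.
But the first moment of $\Out_{J_c}$ is at least twice that of $\Out_{I_c}$, and labels are positive, so both measures are zero.
Thus all inspectors have throughput $0$.
Every rule whose source is a state has a branch to an inspector, so all states have throughput $0$ as well.

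\item \emph{Proof of (c).}
Choose a sequence $x=y_0<y_1<\dots<y_N=1$ in which each quotient $y_{i+1}/y_i$ is a prime $P_{c'}$ with $c'\neq c$.
Send one unit of mass along the path
\[
(I_c,y_0),\ (J_c,y_1),\ (I_c,y_1),\ \dots,\ (I_c,y_N),\ (w,1).
\]
At most two rules are applied at each label, and $y_i\geq2^ix$.
The cost is at most $2x^{-2}\sum_i4^{-i}\leq3x^{-2}$.

\item \emph{Proof of (d).}
Let $x_0=\code{\nu},x_1,x_2,\dots$ be the codes of the counter values along the infinite run.
For each $i\geq0$, add $\gamma^i\delta_{x_i}$ to the measure of the rule of the transition taken at step $i$.
That rule is enabled at $x_i$.
It sends the mass $\gamma^{i+1}$ to the next state with label $x_{i+1}$, and step $i+1$ removes exactly that mass.
It also sends the mass $\gamma^i(1-\gamma)$ to a pair $(I_c,x_{i+1})$, and $x_{i+1}\in X_c$ because the transition is legal.
Add $\gamma^i(1-\gamma)$ times the return from that pair given by (c).

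The anchor receives the mass $\sum_i\gamma^i(1-\gamma)=1$, with label $1$.
Since $x_i\geq P^{-i}x_0$ and $\gamma P^2=\frac12$, the cost is at most
\[
\sum_{i\geq0}\gamma^i\big(x_i^{-2}+3x_{i+1}^{-2}\big)\leq(1+3P^2)\,x_0^{-2}\sum_{i\geq0}2^{-i}\leq8P^2x_0^{-2}.
\]
Labels are at most $1$, so all the measures are finite.
They form a return from $(q_0,x_0)$.\qedhere
\end{itemize}
\end{proof}

\section{Proof of Proposition~\ref{prop_upper}}\label{pf_upper}

\begin{proof}
Let $\mathcal{F}$ be the family consisting of $-f$ and of the polynomials
\[
-s_i\,h(s_i)^2\,d_i(s)\qquad\text{and}\qquad(1-s_i)\,h(s_i)^2\,d_i(s),
\]
where $i$ is a player and $h$ is a univariate polynomial with rational coefficients.
The squares $h^2$ are uniformly dense among the nonnegative continuous functions on $[0,1]$.
By Lemma~\ref{lm_ce}, a probability measure $\mu$ is therefore a CE with $\EE_\mu[f]\geq0$ if and only if $\EE_\mu[F]\leq0$ for all $F\in\mathcal{F}$.

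Suppose that there is no such measure.
By weak compactness, there are $F_1,\dots,F_N\in\mathcal{F}$ whose constraints are already incompatible.
The set of vectors $(\EE_\mu[F_j])_{j\leq N}$, where $\mu$ ranges over all probability measures, is compact, convex, and disjoint from the nonpositive orthant.
A separating hyperplane gives coefficients $\lambda_j\geq0$ such that $\sum_j\lambda_jF_j>0$ on the cube.
Since the cube is compact, they can be taken rational.
Conversely, such a combination excludes every measure.

These combinations can be enumerated, and positivity on the cube is decidable~\cite{Tarski}.
The negative instances are thus recursively enumerable.
\end{proof}

\end{document}
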